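# Short proofs for optimal auctions with two-point values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertzanidis and Terzoglou proved that a truthful flow-induced mechanism is revenue-optimal. They used this to find closed-form optimal Bayesian auctions in three settings with two-point values. We give short, self-contained proofs of the general theorem and of all three applications. One integral handles their first two settings and extends them to non-identical bidders with any number of items. One scalar parameter replaces the seven-region analysis of their third setting.

## 1. Introduction

### Model

A seller has $m$ items and $n$ additive, quasi-linear bidders with independent types. Bidder $i$ has a type $v\in\mathbb R_{\ge0}^m$, drawn from a finite set with probabilities $f_i(v)>0$.

Given the reports, a mechanism gives item $j$ to bidder $i$ with probability $x_{ij}$, where $\sum_i x_{ij}\le1$. Let $\pi_i(v)$ and $P_i(v)$ be her allocation vector and payment when she reports $v$, averaged over the other bidders' types. Her utility is
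$$u_i(v)=v\cdot\pi_i(v)-P_i(v),$$
so we may specify payments by specifying utilities. We drop the index $i$ when discussing one bidder.

A mechanism is *truthful* (Bayesian incentive compatible and interim individually rational) if, for every bidder and all types $v,v'$,
$$u(v)\ge0,\qquad u(v)-u(v')\ge(v-v')\cdot\pi(v').\tag{1}$$
It is *optimal* if it maximizes expected revenue among all truthful mechanisms, including randomized ones.

### Previous results

Myerson [9] solved the one-item problem. For two-point values, Armstrong [1] studied two-item auctions and identified the device of favouring a bidder for one item when she values the other highly. Yao [11] solved the case of $n$ bidders and two items with all values i.i.d. Chen, Matikas, Paparas and Yannakakis [3] solved the case of one bidder and $m$ i.i.d. items. With one bidder and $m$ non-identical items, the problem is #P-hard [4].

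Mertzanidis and Terzoglou [8], building on the flow duality of Cai, Devanur and Weinberg [2], proved that every truthful flow-induced mechanism is optimal. For independent values in $\{a,b\}$, they obtained closed-form optimal mechanisms for

1. $n$ identical bidders and $m$ i.i.d. items;
2. $n$ bidders with different probabilities and two i.i.d. items;
3. $n$ identical bidders and two items with different probabilities.

I know of no other proof of these three results. The later work of Liu, Liu and Wang [6] solves the dominant-strategy analogue of setting 1 and refers to [8] for the Bayesian optimum.

### What is new

Theorem 1 below is the general theorem of [8]. It is weak duality, and we only shorten the calculation. The new arguments concern the three applications, which make up most of [8].

| Task | In [8] | Here |
|---|---|---|
| Flow and monotone scores in setting 1 | Recursion over layers and a binomial tail inequality | One integral |
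| Setting 2 | A separate analysis | The same proof as setting 1 |
| Truthfulness | A case analysis for each setting | One lemma, proved by subtracting two inequalities |
| Setting 3 | Seven regions, two of which need a modified mechanism and a revenue comparison | One formula and one verification |

Theorem 2 is stronger than results 1 and 2 together: it allows any $n$ and $m$, and each bidder has her own two values and her own probability. Theorem 3 is result 3. Section 6 gives a short proof of the supplementary bundling results of [8]. No outside theorem is used.

## 2. The flow theorem

A *flow* for a bidder consists of numbers $\lambda(v,v')\ge0$ and $\mu(v)\ge0$ such that
$$f(v)+\sum_{v'}\lambda(v',v)=\mu(v)+\sum_{v'}\lambda(v,v')\qquad\text{for all }v.$$
Comparing coefficients of $u(v)$, this says exactly that
$$\mathbb E u=\sum_v\mu(v)u(v)+\sum_{v,v'}\lambda(v,v')\bigl(u(v)-u(v')\bigr)\qquad\text{for every function }u.\tag{2}$$

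Define the vector of *scores* $H$ and the *rent bound* $R$ by
$$H(v')=v'-\frac1{f(v')}\sum_v\lambda(v,v')(v-v'),\qquad R=\sum_{v,v'}\lambda(v,v')\,(v-v')\cdot\pi(v').$$
Then $\mathbb E[v\cdot\pi(v)]=\mathbb E[H(v)\cdot\pi(v)]+R$. So, given a flow for each bidder, every mechanism satisfies
$$\mathrm{Rev}=\mathbb E\sum_{i,j}H_{ij}(v_i)\,x_{ij}-\sum_i(\mathbb E u_i-R_i).\tag{3}$$

Call an allocation *greedy* if each item goes only to bidders with the highest score for it, is surely sold when that score is positive, and is unsold when it is negative. Ties and zero scores may be handled in any way. A greedy allocation maximizes the first term of (3). By (1) and (2), every truthful mechanism has $\mathbb E u_i\ge R_i$. This proves the following criterion, which is the duality argument of [2].

**Certificate.** *A truthful greedy mechanism with $\mathbb E u_i=R_i$ for all $i$ is optimal. Its revenue is $\sum_j\mathbb E\max(0,\max_iH_{ij}(v_i))$.*

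By (2), the equality $\mathbb E u=R$ holds whenever every constraint in (1) that carries positive flow $\mu(v)$ or $\lambda(v,v')$ is tight.

The *flow-induced mechanism* of [8] starts from an acyclic flow for each bidder, decomposed into paths $\gamma$ with weights $\xi_\gamma$. The paths starting at $v$ have total weight $f(v)$, and those using the edge $(v,v')$ have total weight $\lambda(v,v')$. The mechanism allocates greedily with uniform tie-breaking. Its payments are defined by
$$f(v)u(v)=\sum_{\gamma\text{ starting at }v}\xi_\gamma\sum_{(t,t')\in\gamma}(t-t')\cdot\pi(t').\tag{4}$$

**Theorem 1.** *A truthful flow-induced mechanism is optimal. The same holds with any other tie-breaking rule.*

*Proof.* Summing (4) over $v$ gives $\mathbb E u=R$. Apply the certificate. ∎

## 3. Truthfulness with two-point values

Suppose a bidder's values lie in $\{a,b\}$, where $0\le a<b$, and put $d=b-a$. Identify a type with its set $S$ of high-valued items. For $j\notin S$, write
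$$\Delta_ju(S)=u(S\cup\{j\})-u(S).$$

Our flows use only edges $S\cup\{j\}\to S$, and $\mu$ is concentrated at $\emptyset$. Such an edge is tight when $\Delta_ju(S)=d\pi_j(S)$. The scores are
$$H_j(S)=b\quad(j\in S),\qquad H_j(S)=a-d\,\frac{\lambda(S\cup\{j\},S)}{f(S)}\quad(j\notin S).\tag{5}$$

The next lemma adapts the one-bidder supermodularity criterion of Daskalakis, Deckelbaum and Tzamos [4].

**Lemma.** *Suppose that $u(\emptyset)=0$, that $\pi_j(T)$ equals a constant $\beta_j$ whenever $j\in T$, and that*
$$d\pi_j(T)\le\Delta_ju(S)\le d\beta_j\qquad\text{whenever }T\subseteq S\text{ and }j\notin S.$$
*Then (1) holds.*

*Proof.* All increments are nonnegative, so $u\ge0$. For arbitrary $S$ and $T$, climb to $S\cup T$ one item at a time, first from $T$ and then from $S$. This gives
$$u(S\cup T)-u(T)\ge d\sum_{j\in S\setminus T}\pi_j(T),\qquad u(S\cup T)-u(S)\le d\sum_{j\in T\setminus S}\beta_j=d\sum_{j\in T\setminus S}\pi_j(T).$$
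Subtracting gives the incentive constraint for true type $S$ and report $T$. ∎

## 4. Settings 1 and 2: i.i.d. items

Bidder $i$ values each item independently at $a_i$ with probability $p_i\in(0,1)$, and at $b_i=a_i+d_i>a_i$ with probability $\theta_i=1-p_i$. With $K_i\sim\mathrm{Bin}(m,\theta_i)$, put
$$h_{i,k}=\frac{\Pr[K_i>k]}{(m-k)\Pr[K_i=k]},\qquad\varphi_{i,k}=a_i-d_ih_{i,k}\qquad(0\le k<m).$$

**Allocation.** If bidder $i$ reports $k$ high items, she has score $b_i$ for each of them and score $\varphi_{i,k}$ for each other item. Allocate greedily, breaking ties uniformly. When the highest score is zero, sell with a fixed probability $\delta\in[0,1]$.

Bidder $l$'s score has the same distribution for every item. Let $\Phi_l$ be her score for one fixed item. It equals $b_l$ with probability $\theta_l$, and $\varphi_{l,k}$ with probability $p_l\Pr[\mathrm{Bin}(m-1,\theta_l)=k]$.

Break ties using independent uniform labels in $[0,1]$, and condition on bidder $i$'s label $t$. With score $z>0$, she wins with probability
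$$Q_i(z)=\int_0^1\prod_{l\ne i}\bigl(\Pr[\Phi_l<z]+t\Pr[\Phi_l=z]\bigr)\,dt.$$
For $z=0$ multiply this expression by $\delta$, and for $z<0$ put $Q_i(z)=0$. Raising one's score cannot lower the chance of winning, so $Q_i$ is nondecreasing.

**Payment.** Put $\beta_i=Q_i(b_i)$ and $\alpha_{i,k}=Q_i(\varphi_{i,k})$. A report with $k$ high items pays
$$kb_i\beta_i+(m-k)a_i\alpha_{i,k}-d_i\sum_{r<k}\alpha_{i,r},$$
where the middle term is absent if $k=m$.

**Theorem 2.** *This mechanism is truthful and optimal. Its revenue is $m\,\mathbb E\max(0,\Phi_1,\dots,\Phi_n)$.*

*Proof.* Fix a bidder. For any set function $u$, let $U(t)$ be its mean when each item is high independently with probability $t$. The mean is affine in each item's probability separately, so the chain rule gives
$$U'(t)=\sum_S\sum_{j\notin S}t^{|S|}(1-t)^{m-1-|S|}\Delta_ju(S).$$
This is the Margulis–Russo formula [7, 10]. Integrating from $0$ to $\theta$ gives
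$$\mathbb E u=u(\emptyset)+\sum_S\sum_{j\notin S}\lambda_{|S|}\Delta_ju(S),\qquad\lambda_k=\int_0^\theta t^k(1-t)^{m-1-k}\,dt.\tag{6}$$
This identity has the form (2), so $\lambda(S\cup\{j\},S)=\lambda_{|S|}$ is a flow.

Taking $u(S)=\mathbf 1[|S|>k]$ in (6) gives $\Pr[K>k]=\binom mk(m-k)\lambda_k$. Therefore
$$h_k=\frac{\lambda_k}{\theta^kp^{m-k}}=\frac1p\int_0^\theta\Bigl(\frac t\theta\Bigr)^k\Bigl(\frac{1-t}p\Bigr)^{m-1-k}dt.$$
By (5), the first equality shows that the flow has exactly the scores used by the mechanism. In the integral, raising $k$ replaces a factor $(1-t)/p>1$ by a factor $t/\theta<1$. Hence $\varphi_0<\dots<\varphi_{m-1}<b$, and so
$$\alpha_0\le\dots\le\alpha_{m-1}\le\beta.$$

The payments give utility $u(S)=d\sum_{r<|S|}\alpha_r$. Thus $u(\emptyset)=0$ and $\Delta_ju(S)=d\alpha_{|S|}=d\pi_j(S)$, so every edge is tight. The lemma gives truthfulness, and the certificate gives optimality and the revenue. ∎

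**The formulas of [8].** For identical bidders, write $F_k=\Pr[\mathrm{Bin}(m-1,\theta)\le k]$, with $F_{-1}=0$. Evaluating $Q$ and the expected maximum gives
$$\beta=\frac{1-p^n}{n\theta},\qquad\alpha_k=p^{n-1}\frac{F_k^n-F_{k-1}^n}{n(F_k-F_{k-1})}\quad\text{if }\varphi_k>0,$$
$$\mathrm{OPT}=m\Bigl[b(1-p^n)+p^n\sum_{k=0}^{m-1}(F_k^n-F_{k-1}^n)\max(0,\varphi_k)\Bigr].$$
With $\delta=0$, these are the mechanism and revenue of setting 1.

For $m=2$ we have $h_{i,0}=(1-p_i^2)/(2p_i^2)$ and $h_{i,1}=(1-p_i)/(2p_i)$. With common $a,b$ and $\delta=1$, this is the mechanism of setting 2. Our formula for $Q_i$ also covers ties between low scores, which the winning probabilities printed in [8] for that setting omit.

## 5. Setting 3: two non-identical items

Now $m=2$, all values are independent and lie in $\{a,b\}$, and each bidder's value for item $j$ is low with probability $p_j\in(0,1)$. Put $\theta_j=1-p_j$, and let $j'$ denote the other item.

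For item $j$, call a report $S$ *high* if $j\in S$, *middle* if $S=\{j'\}$, and *bottom* if $S=\emptyset$. Rank the bidders in this order, breaking ties uniformly. The three kinds of report come first with probabilities
$$\beta_j=\frac{1-p_j^n}{n\theta_j},\qquad Y_j=p_j^{n-1}\beta_{j'},\qquad Z=\frac{(p_1p_2)^{n-1}}n,$$
respectively. By the ranking, $\beta_j\ge Y_j\ge Z>0$.

We must choose the probabilities $y_j$ and $z_j$ with which middle and bottom reports receive item $j$. The idea is to parametrize them by the gap $g_j=y_j-z_j$. Put $w_j=a-b\theta_j=ap_j-d\theta_j$, and define:

| Case | $L_j$ | $\tau_j$ | $(y_j,z_j)$ |
|---|---|---|---|
| $w_j<0$ | $0$ | $-w_j/(d\theta_j)$ | $(g_j,\ 0)$ |
| $w_j\ge0$ | $Y_j-Z$ | $w_jp_{j'}/(d\theta_1\theta_2)$ | $(Y_j,\ Y_j-g_j)$ |

The gaps are determined by one number:
$$g=\max\Bigl\{t\in[0,\min(Y_1,Y_2)]:\sum_{j:\,L_j<t}\tau_j\le1\Bigr\},\qquad g_j=\max(g,L_j).\tag{7}$$
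The sum is a nondecreasing, left-continuous step function of $t$ that vanishes at $0$. So $g$ exists and is one of $L_1$, $L_2$ and $\min(Y_1,Y_2)$.

**Allocation.** The first-ranked bidder receives item $j$ with probability $1$ if she is high, $y_j/Y_j$ if she is middle, and $z_j/Z$ if she is bottom. These numbers lie in $[0,1]$ because $L_j\le g_j\le Y_j$.

**Payment.** With $G=\max(g_1,g_2)$, charge so that
$$u(\emptyset)=0,\qquad u(\{j\})=dz_j,\qquad u(\{1,2\})=d(z_1+z_2+G).$$

**Theorem 3.** *This mechanism is truthful and optimal. Its revenue is*
$$b(2-p_1^n-p_2^n)+n\sum_{j=1}^2w_j(\theta_{j'}y_j+p_{j'}z_j)+nd\theta_1\theta_2\,g.$$

*Proof.* **The flow.** Put
$$s_j^-=\tau_j\mathbf 1[L_j<g],\qquad s_j^+=\begin{cases}\tau_j\mathbf 1[L_j\le g]&\text{if }g<Y_j,\\ \infty&\text{if }g=Y_j.\end{cases}$$
Since $g$ is feasible in (7) and no slightly larger number is,
$$s_1^-+s_2^-\le1\le s_1^++s_2^+.\tag{8}$$
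Choose $s_j\in[s_j^-,s_j^+]$ with $s_1+s_2=1$. Then
$$g_j>L_j\Rightarrow s_j\ge\tau_j,\qquad g_j<Y_j\Rightarrow s_j\le\tau_j,\qquad g_j>g\Rightarrow s_j=0.\tag{9}$$

Let type $\{1,2\}$ send a share $s_j$ of its mass $\theta_1\theta_2$ to $\{j\}$. Let $\{j\}$ pass this on to $\emptyset$, together with its own mass $\theta_jp_{j'}$. By (5), the middle and bottom scores for item $j$ are
$$M_j=\frac{w_j+d\theta_js_j}{p_j},\qquad B_j=\frac{w_j}{p_j}-\frac{d\theta_1\theta_2s_j}{p_1p_2}.$$

**The allocation is greedy.** We have $b>a\ge M_j\ge B_j$, so the ranking respects the scores.

- If $w_j<0$, then $B_j<0$, and bottom reports are never served. The score $M_j$ has the sign of $s_j-\tau_j$. A first-ranked middle report can be served only if $g_j>L_j$, and refused only if $g_j<Y_j$.
- If $w_j\ge0$, then $M_j\ge0$, and a first-ranked middle report is always served. The score $B_j$ has the sign of $\tau_j-s_j$. A first-ranked bottom report can be refused only if $g_j>L_j$, and served only if $g_j<Y_j$.

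In both cases, (9) shows that a negative score is never served and a first-ranked positive score is never refused.

**Tightness and truthfulness.** The increments of $u$ are
$$\Delta_ju(\emptyset)=dz_j,\qquad\Delta_ju(\{j'\})=d(z_j+G)\ge dy_j\ge dz_j.$$
So the edges into $\emptyset$ are tight, and the lower bounds in the lemma hold. It remains to check the edge $\{1,2\}\to\{j'\}$ and the upper bound $z_j+G\le\beta_j$.

- If $G=g_j$, the edge is tight and $z_j+G=y_j\le\beta_j$.
- If $G>g_j$, then $g_{j'}>g$. By (9), $s_{j'}=0$, so the edge carries no flow. Also $G=L_{j'}>0$, so $G=Y_{j'}-Z$. Hence $z_j+G\le Y_{j'}=p_{j'}^{n-1}\beta_j\le\beta_j$.

The lemma and the certificate now apply. The revenue is the expected winning score, summed over the items:
$$\sum_j\bigl[b(1-p_j^n)+n\,p_j\theta_{j'}M_jy_j+n\,p_1p_2B_jz_j\bigr].$$
Substituting $M_j$ and $B_j$ gives the stated formula, since $s_1g_1+s_2g_2=g$ by (9). ∎

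**The seven regions of [8].** This comparison is not needed for the proof. Take $p_1\ge p_2$, so that $w_1\ge w_2$ and $Y_1\ge Y_2$, and write $\tau=\tau_1+\tau_2$. Note that $\tau_j\le1$ when $w_j<0$. Evaluating (7) gives the seven mechanisms of [8].

| Region | Condition | $g$ | $(y_1,z_1;\ y_2,z_2)$ |
|---|---|---|---|
| 1 | $w_1<0,\ \tau>1$ | $0$ | $(0,0;\ 0,0)$ |
| 2 | $w_1<0,\ \tau\le1$ | $Y_2$ | $(Y_2,0;\ Y_2,0)$ |
| 3 | $w_1\ge0,\ L_1\le Y_2,\ \tau\le1$ | $Y_2$ | $(Y_1,Y_1-Y_2;\ Y_2,0)$ |
| 4 | $w_1\ge0>w_2,\ L_1\le Y_2,\ \tau>1$ | $L_1$ | $(Y_1,Z;\ Y_1-Z,0)$ |
| 5 | $w_2\ge0,\ L_1\le Y_2,\ \tau_2\le1<\tau$ | $L_1$ | $(Y_1,Z;\ Y_2,Y_2-Y_1+Z)$ |
| 6 | $L_1>Y_2,\ \tau_2\le1$ | $Y_2$ | $(Y_1,Z;\ Y_2,0)$ |
| 7 | $\tau_2>1$ | $L_2$ | $(Y_1,Z;\ Y_2,Z)$ |

In the original parameters, $\tau_2>1$ means $ap_1p_2>d\theta_2$. The condition $\tau\le1$ means

- $b\theta_1\theta_2\le a(1-p_1p_2)$, if $w_1<0$;
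- $p_1\le b/(a+b)$, if $w_2<0\le w_1$;
- $p_1p_2\le d/(a+b)$, if $w_2\ge0$.

On a boundary $\tau=1$ or $\tau_2=1$, both adjacent values of $g$ satisfy (8), so the proof covers both mechanisms. Two misprints in the arXiv version of [8] affect the comparison: the last inequality above is reversed in its Region 3, and $\beta_j$ carries a stray factor $p_j$ in its Regions 3–7.

## 6. Supplement: grand bundling

The bundling results of [8], which build on a result of [5] for uniform values, need neither flows nor discretization. Vector inequalities below are coordinatewise.

**Proposition.** *Let a single bidder have any distribution, not necessarily finite, with $0\le v\le r$. Suppose a vector $\ell$ satisfies $\rho:=\Pr[v\le\ell]>0$ and $(1-\rho)r\le\ell$. Then $\mathrm{OPT}\le\sum_j\ell_j$.*

*Proof.* In a truthful mechanism, let $\bar\pi$ and $\bar P$ be the mean allocation and payment conditional on $v\le\ell$. Individual rationality gives $\bar P\le\ell\cdot\bar\pi$. Any type can imitate a random type from this event, so $P(v)\le\bar P+r\cdot(\mathbf 1-\bar\pi)$. Using this bound outside the event,
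$$\mathbb E P\le\bar P+(1-\rho)\,r\cdot(\mathbf 1-\bar\pi)\le\ell\cdot\bar\pi+\ell\cdot(\mathbf 1-\bar\pi)=\sum_j\ell_j.\qquad∎$$

Now let $v_j=c+X_j$, with the $X_j\ge0$ independent.

**Discrete values.** Suppose each $X_j$ lies in $[v_{\min},v_{\max}]$ and takes its least value with probability at least $\eta>0$. Let $\ell$ and $r$ be the least and greatest types, so $\rho\ge\eta^m$. If $c\ge(v_{\max}-v_{\min})/\eta^m$, then $r_j-\ell_j\le\rho c\le\rho r_j$. Hence selling the grand bundle at price $\sum_j\ell_j$ is optimal. This is the threshold of [8].

**Continuous values.** Suppose $X_j\in[0,1]$ has essential infimum $e_j$. Take $r_j=c+1$ and $\ell_j=c+e_j+\varepsilon/m$. Then $\rho>0$ does not depend on $c$, and the proposition applies once $c\ge1/\rho$. The bundle always sells at price $mc+\sum_je_j$, which is therefore at least $\mathrm{OPT}-\varepsilon$.

This is the continuous result stated in the abstract and introduction of [8]. The final theorem of [8] asserts more, namely the price $mc$ with a threshold independent of the distribution. That version fails for $m=1$, $X_1$ uniform on $[1/2,1]$ and $\varepsilon<1/2$.

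## References

[1] M. Armstrong. Optimal multi-object auctions. *Review of Economic Studies* 67 (2000), 455–481.

[2] Y. Cai, N. Devanur and S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. STOC 2016; arXiv:1812.01577.

[3] X. Chen, G. Matikas, D. Paparas and M. Yannakakis. On the complexity of simple and optimal deterministic mechanisms for an additive buyer. SODA 2018; arXiv:1702.07032.

[4] C. Daskalakis, A. Deckelbaum and C. Tzamos. The complexity of optimal mechanism design. SODA 2014; arXiv:1211.1703.

[5] C. Daskalakis, A. Deckelbaum and C. Tzamos. Strong duality for a multiple-good monopolist. *Econometrica* 85 (2017); arXiv:1409.4150.

[6] B. Liu, Z. Liu and Z. Wang. Optimal multi-item auctions with i.i.d. values. arXiv:2610.11051 (2026).

[7] G. A. Margulis. Probabilistic characteristics of graphs with large connectivity. *Problemy Peredachi Informatsii* 10 (1974).

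[8] M. Mertzanidis and A. Terzoglou. Hallucinating flows for optimal mechanisms. arXiv:2510.05474 (2025).

[9] R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.

[10] L. Russo. On the critical percolation probabilities. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete* 56 (1981).

[11] A. C.-C. Yao. On solutions for the maximum revenue multi-item auction under dominant-strategy and Bayesian implementations. arXiv:1607.03685 (2016).
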